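\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\Kb}{\mathsf{K}^{b}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\RMod}{R\text{-}\mathrm{Mod}}
\newcommand{\hrt}{^{\heartsuit}}
\newcommand{\op}{^{\mathrm{op}}}
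\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}

\title{Universal $t$-structures for Nori motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the theorem of Nori and of Barbieri-Viale, Caramello and Lafforgue on the universal abelian category of a representation to representations in complexes, in spectra, or in any stable $\infty$-category with a $t$-structure. No finiteness, boundedness or completeness is assumed.
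We construct the universal factorisation through a conservative $t$-exact functor, identify its heart, and determine exactly when it is the derived category of that heart. Under Nori's finiteness hypotheses we describe it by connective covers of derived endomorphism algebras. The analogous statement for triangulated categories is false.
As an application, the stable homotopy types of affine varieties over a subfield of $\CC$ generate a universal category whose heart is Nori's category of effective motives with integer coefficients.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $T$ be a representation of a graph in finitely generated modules over a Noetherian ring $R$. Nori proved that there is a universal way of factoring $T$ through a faithful exact functor defined on an abelian category $\cC_T$, and he obtained his mixed motives by taking for $T$ the Betti homology of pairs of varieties (\cite{Nori}, \cite{HMS}).

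L. Barbieri-Viale, O. Caramello and L. Lafforgue removed the finiteness hypotheses in \cite{BCL}, by a construction due to Caramello which uses the syntactic category of the regular theory of $T$. Barbieri-Viale and M. Prest then allowed an arbitrary abelian category as the target \cite{BVP}.

The representations of geometric interest are obtained by taking the homology of complexes or of spectra. This operation forgets Postnikov invariants and Massey products, and the results above apply only after it has been performed. We solve the universal problem without performing it. The diagram $D$ may now have cells of all dimensions as well as relations. The target $\cE$ is any stable $\infty$-category with a $t$-structure, and conservative $t$-exact functors take the place of faithful exact ones.

Our main theorem (Theorem \ref{thm:main}) provides a universal factorisation $D\to\cN_T\to\cE$ for every such $T$. It identifies the heart of $\cN_T$ with the abelian category that \cite{BCL} and \cite{BVP} attach to the homology of all iterated cones of arrows of $D$. It also shows that the bounded part of $\cN_T$ is the derived category of this heart if and only if homology in positive degrees can be killed by maps which are surjective in degree zero. For a representation of a graph in modules one finds $\cN_T\simeq\Der^b(\cC_T)$, and the abelian theorem is recovered by passing to hearts.

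The construction has three steps. The first replaces $D$ by the stable $\infty$-category $\cS$ which it generates.

The second, which is the essential one, adjoins truncations freely to $\cS$. A priori one must alternate truncations and cones infinitely often. We show that it is enough to truncate once. The result is an explicit category of arrows between presheaves of spectra, whose heart is Freyd's abelian envelope of $\cS$.

The third step divides by the objects whose interpretation under $T$ is zero. It corresponds to imposing the regular theory of $T$ in \cite{BCL}.

The closest earlier work is that of I. Patchkoria and P. Pstr\k{a}gowski \cite{PP}. They consider adapted homology theories, which commute with suspension and along which injectives lift. To these they attach a prestable $\infty$-category with a universal property for left exact functors. The connective part of our second step is essentially their perfect prestable Freyd envelope, and the idea of localising it along a homology theory is theirs. The functor $\pi_0T$ is in general not adapted, and we have to treat non-connective objects and exact functors to arbitrary, possibly degenerate, $t$-structures. G. Stefanich \cite{Stefanich} has extended the exact completions used in \cite{BCL} to $\infty$-categories, which in the additive case again yields connective halves. The derived Tannakian constructions of I. Iwanari \cite{Iwanari} and J. Pridham \cite{Pridham} use all derived symmetries of a fibre functor and do not in general produce a $t$-structure.

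Spectra as coefficients give a category which is not the derived category of its heart. We prove that for the functor $X\mapsto\Sigma^\infty_+X(\CC)$ this heart is nevertheless Nori's category of effective integral motives (Theorem \ref{thm:spectral}). We thus obtain a category of spectral Nori motives defined by a universal property. A different approach to such a category is announced by R. Ruimy, S. Tubach and S. Wolf in \cite{RTW}.

The paper is organised as follows. Section 1 constructs free $t$-structures and their quotients. Section 2.1 recalls the abelian theorem and section 2.2 proves the main theorem. Section 2.3 shows that, for non-degenerate targets, $\cN_T$ depends only on which arrows vanish in homology. Section 2.4 describes $\cN_T$ by endomorphism algebras, in the manner of Nori. Section 2.5 shows that stable $\infty$-categories cannot be replaced by triangulated categories. Section 3 contains the applications to motives. We do not treat tensor structures, and we do not settle the question of independence of $\ell$ raised in \cite{BCL}.

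\section{Free $t$-structures}

Our references for stable $\infty$-categories are \cite{HTT} and \cite{HA}.

\subsection{Some preliminaries on $t$-structures}

By a \emph{$t$-category} we mean a stable $\infty$-category $\cT$ with a $t$-structure. We use homological indexing. We write $\cT\hrt$ for the heart, $\pi_n:\cT\to\cT\hrt$ for the homology functors and $\cT^b$ for the bounded objects. We call $\cT$ \emph{non-degenerate} if the $\pi_n$ jointly detect zero objects. Mapping spectra are denoted by $\map$, and $\Hom=\pi_0\map$.

We write $\Fun^{\rm ex}$ for exact functors and $\Fun^t$ for those which are moreover $t$-exact. An exact functor is conservative if and only if it kills no non-zero object. Hence a conservative $t$-exact functor reflects connectivity and coconnectivity, and is faithful on the heart.

\begin{lemma}\label{lem:trunc}
A cofibre sequence $M'\to M\to M''$ in a $t$-category gives rise to cofibre sequences
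\begin{gather*}
\cof(\tau_{\geq0}M'\to\tau_{\geq0}M)\to\tau_{\geq0}M''\to\coker(\pi_0M\to\pi_0M''),\\
\ker(\pi_0M'\to\pi_0M)\to\tau_{\leq0}M'\to\fib(\tau_{\leq0}M\to\tau_{\leq0}M'').
\end{gather*}
\end{lemma}

\begin{proof}
The first term of the first sequence is connective and maps to $M''$, hence to $\tau_{\geq0}M''$. By the five lemma this map is an isomorphism on $\pi_n$ for $n\geq1$. On $\pi_0$ it is the inclusion of $\coker(\pi_0M'\to\pi_0M)$ in $\pi_0M''$. The second sequence is dual.
\end{proof}

We shall use three standard facts on the bounded derived $\infty$-category $\Der^b(\cA)$ of an abelian category.

\begin{enumerate}
\item[(R1)] Restriction identifies $\Fun^t(\Der^b(\cA),\cT)$ with the category of exact functors $\cA\to\cT\hrt$ (\cite[\S7.4]{BCKW}, \cite{Klemenc}). In particular there is a \emph{realisation functor} $\Der^b(\cT\hrt)\to\cT^b$.
\item[(R2)] The realisation functor is an equivalence if and only if every map $A\to\Sigma^nB$, with $A,B\in\cT\hrt$ and $n\geq1$, vanishes after composition with some epimorphism $A'\to A$ of $\cT\hrt$ (\cite[3.1.16]{BBD}, in dual form).
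\item[(R3)] The finitely filtered objects of $\cT$ whose $i$-th graded piece lies in $\Sigma^i\cT\hrt$ for all $i$ form an ordinary category, equivalent to that of bounded complexes in $\cT\hrt$. Forgetting the filtration corresponds to realisation (\cite[3.1.8--3.1.10]{BBD}).
\end{enumerate}

\subsection{Diagrams and their stable envelopes}\label{sec:diagrams}

\begin{definition}
A \emph{diagram} is a small $\infty$-category $D$ with a set of cocones on finite simplicial sets, called its \emph{relations}. A \emph{representation} of $D$ in a stable $\infty$-category $\cT$ is a functor which sends the relations to colimit cocones. Representations form a full subcategory $\Rep(D,\cT)$ of $\Fun(D,\cT)$.
\end{definition}

Let $\widehat D\subset\Fun(D\op,\Sp)$ consist of the functors which send the relations to limit cones. It is the localisation of $\Fun(D\op,\Sp)$ at a set of maps between compact objects. Evaluation at $d\in D$ is therefore corepresented by a compact object $j(d)$ of $\widehat D$. Let $\St(D)$ be the stable subcategory generated by the $j(d)$.

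\begin{lemma}\label{lem:env}
Restriction along $j$ is an equivalence $\Fun^{\rm ex}(\St(D),\cT)\simeq\Rep(D,\cT)$.
\end{lemma}

\begin{proof}
Enlarging the universe, we may suppose $\cT$ small. The $j(d)$ are compact generators, so $\widehat D=\Ind\St(D)$. Exact functors $\St(D)\to\Ind\cT$ thus correspond to colimit-preserving functors $\widehat D\to\Ind\cT$. These correspond to representations of $D$ in $\Ind\cT$, by the universal properties of presheaves, stabilisation and localisation (\cite[5.1.5.6, 5.5.4.20]{HTT}, \cite[1.4.4.5]{HA}). The functor takes values in $\cT$ if and only if the representation does.
\end{proof}

We use the same letter for a representation and for its exact extension. The following diagrams will occur.
\begin{itemize}
\item A simplicial set $K$, for instance a graph, identified with the $\infty$-category it generates and given no relations.
\item A small stable $\infty$-category $\cS$, with all finite colimit cocones as relations. Then $\St(\cS)=\cS$.
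\item For a commutative ring $R$, the diagram $K_R=K\times\mathrm{Free}(R)$. Here $\mathrm{Free}(R)$ is the category of free modules of finite rank, and the relations are the finite sums in the second variable. Then $\widehat{K_R}=\Fun(K\op,\Der(R))$. If $K$ is an ordinary category or a graph, $\St(K_R)$ is the $\infty$-category $\Kb(R[K])$ of bounded complexes over the $R$-linear additive category $R[K]$ generated by $K$.
\end{itemize}
A functor $T$ from $K$ to $\Der(R)$, or to an $R$-linear abelian category, will be regarded as the representation $(d,V)\mapsto T(d)\otimes_RV$ of $K_R$. Thus the scalars are part of the diagram, just as they are part of the signature in \cite{BCL}.

\subsection{The free $t$-structure on a stable $\infty$-category}

Let $\cS$ be a small stable $\infty$-category, with homotopy category $h\cS$. Freyd's envelope $\Fr(\cS)$ is the category of finitely presented additive presheaves of abelian groups on $h\cS$. It is closed under kernels, cokernels and extensions among all additive presheaves. Each of its objects is the image of a map between representables. Homological functors $H:h\cS\to\cA$ correspond to exact functors $\bar H:\Fr(\cS)\to\cA$. For these facts see \cite[Chapter 5]{Neeman}.

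\begin{theorem}\label{thm:free}
There are a small $t$-category $\cL(\cS)$ and an exact functor $b:\cS\to\cL(\cS)$ with the following properties, where $a=\tau_{\geq0}b$.
\begin{enumerate}[(i)]
\item For every $t$-category $\cT$, restriction along $b$ is an equivalence
\[\Fun^t(\cL(\cS),\cT)\simeq\Fun^{\rm ex}(\cS,\cT).\]
\item The heart of $\cL(\cS)$ is $\Fr(\cS)$, and $\pi_0b$ is the Yoneda embedding.
\item The objects $aX$ and $bX$ generate $\cL(\cS)$ as a stable $\infty$-category, and $\Hom(aX,M)=(\pi_0M)(X)$ for all $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I$ be the diagram $\cS\times\Delta^1$ whose relations are the finite sums in $\cS\times\{0\}$ and all finite colimits in $\cS\times\{1\}$. A representation of $I$ is a natural transformation $U\to T$ from an additive functor to an exact one. The objects of $\cQ=\widehat I$ are the arrows $G=(G_1\to G_0)$ of additive functors $\cS\op\to\Sp$ in which $G_1$ is exact.

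Put $yX=\map(-,X)$. Evaluation at $X$ is corepresented by $yX$ on exact functors, and by $\tau_{\geq0}yX$ on additive functors (\cite[C.1.5]{SAG}). The objects $j(X,0)$ and $j(X,1)$ are therefore
\[
aX=(0\to\tau_{\geq0}yX),\qquad bX=(yX\xrightarrow{\ 1\ }yX).
\]
We define $\cL=\cL(\cS)=\St(I)$.

We have $\map((0\to A),G)=\map(A,G_0)$. Hence $\cQ$ has a $t$-structure with
\[
\cQ_{\geq0}=\{G\mid G_1=0,\ G_0\text{ connective}\},\qquad
\cQ_{\leq0}=\{G\mid G_0\text{ coconnective}\},
\]
and $\tau_{\geq0}G=(0\to\tau_{\geq0}G_0)$. Its heart is the category of additive presheaves of abelian groups on $h\cS$, and $a=\tau_{\geq0}b$. We must show that $\cL$ is closed under truncation.

Put $c=\tau_{\leq0}b$. The object $cX$ is the cofibre of $\Sigma a\Sigma^{-1}X\to bX$, so it lies in $\cL$. Let $\cU\subset\cL\cap\cQ_{\geq0}$ be the closure of the $aX$ under extensions and $\Sigma$. Let $\cV\subset\cL\cap\cQ_{\leq0}$ be the closure of the $cX$ under extensions and $\Sigma^{-1}$. Then $\cU$ is closed under cofibres and $\cV$ under fibres.

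We claim that $\Fr(\cS)\subset\cU\cap\cV$. For $A\in\Fr(\cS)$ there is a cofibre sequence $Z\to X\to Y$ in $\cS$ with
\[
A=\coker(\pi_0bX\to\pi_0bY)=\ker(\pi_0b\Sigma Z\to\pi_0b\Sigma X).
\]
Lemma \ref{lem:trunc} gives cofibre sequences
\[
\cof(aZ\to aX)\to aY\to A,\qquad A\to c\Sigma Z\to\fib(c\Sigma X\to c\Sigma Y),
\]
which prove the claim.

Let $\cW$ be the class of $M\in\cQ$ such that, for every $n\in\Z$,
\[
\pi_0\Sigma^nM\in\Fr(\cS),\qquad\tau_{\geq0}\Sigma^nM\in\cU,\qquad\tau_{\leq0}\Sigma^nM\in\cV.
\]
It is closed under shifts and contains the $bX$. It also contains the $aX$. Indeed, $\tau_{\geq0}\Sigma^naX$ is either $\Sigma^naX$ or $a\Sigma^nX$, while $\tau_{\leq0}\Sigma^naX$ is bounded with homology in $\Fr(\cS)$ and so lies in $\cV$ by the claim.

Let $M'\to M\to M''$ be a cofibre sequence with $M',M\in\cW$. The homology of $M''$ lies in $\Fr(\cS)$ by the long exact sequence. The claim and the first sequence of Lemma \ref{lem:trunc} give $\tau_{\geq0}M''\in\cU$. The claim and the second sequence, applied to $M''\to\Sigma M'\to\Sigma M$, give $\tau_{\leq0}M''\in\cV$. The same holds after any shift, so $M''\in\cW$.

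It follows that $\cL\subset\cW$. Thus $\cL$ inherits a $t$-structure, with $\cL_{\geq0}=\cU$, $\cL_{\leq0}=\cV$ and heart $\Fr(\cS)$. This proves (ii) and (iii).

By Lemma \ref{lem:env}, an exact functor $F:\cL\to\cT$ amounts to a representation $U\to T$ of $I$. If $F$ is $t$-exact, then $U\to T$ is the connective cover of $T$. Conversely, if $U\to T$ is the connective cover, then $FaX=\tau_{\geq0}TX$ and $FcX=\tau_{\leq0}TX$. So $F\cU\subset\cT_{\geq0}$ and $F\cV\subset\cT_{\leq0}$, and $F$ is $t$-exact. The $\infty$-category of connective covers $U\to T$ of exact functors is equivalent to $\Fun^{\rm ex}(\cS,\cT)$, which proves (i).
\end{proof}

\subsection{Quotients}

Let $\cK$ be a thick subcategory of a small stable $\infty$-category $\cL$. By \cite[I.3.3]{NS}, the Verdier quotient $q:\cL\to\cL/\cK$ is universal among exact functors killing $\cK$, and
\begin{equation}\label{eq:verdier}
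\map(qM',qM)=\colim_{K\in\cK_{/M}}\map(M',\cof(K\to M)).
\end{equation}
Its homotopy category is the classical Verdier quotient. We call a map a \emph{$\cK$-equivalence} if its cofibre lies in $\cK$. The next lemma is well known for bounded $t$-structures.

\begin{lemma}\label{lem:quot}
Suppose that $\cL$ is a $t$-category, that $\cK$ is closed under truncation and that $\cK\hrt=\cK\cap\cL\hrt$ is a Serre subcategory of $\cL\hrt$. Then $\cL/\cK$ has a unique $t$-structure for which $q$ is $t$-exact, and its heart is $\cL\hrt/\cK\hrt$.
\end{lemma}

\begin{proof}
Let $s$ be a map with cofibre $K\in\cK$. By Lemma \ref{lem:trunc}, $\cof(\tau_{\geq0}s)$ is the fibre of a map from $\tau_{\geq0}K$ to a quotient of $\pi_0K$. Hence truncations preserve $\cK$-equivalences.

A map $qM\to qM'$ is given by a roof $M\leftarrow M''\to M'$ whose left leg is a $\cK$-equivalence. If $M$ is connective, we may replace $M''$ by $\tau_{\geq0}M''$. The map then vanishes whenever $M'\in\cL_{\leq-1}$. So the essential images of $\cL_{\geq0}$ and $\cL_{\leq0}$ form a $t$-structure. It is unique because $q$ is essentially surjective.

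If $M$ and $M'$ lie in the heart, we may further replace $M''$ by $\pi_0M''$. Hence the exact functor $\cL\hrt/\cK\hrt\to(\cL/\cK)\hrt$ is full. It is essentially surjective because $\pi_0q=q\pi_0$, and faithful because it kills no non-zero object.
\end{proof}

\section{Derived Nori categories}

\subsection{Review of the abelian construction}\label{sec:review}

\begin{theorem}[\cite{BCL} for $\cA=\RMod$, \cite{BVP} in general]\label{thm:abelian}
Let $H$ be a representation of a graph in an $R$-linear abelian category $\cA$. Among the factorisations of $H$ through a faithful exact $R$-linear functor from an $R$-linear abelian category to $\cA$, there is a universal one, $H=F_H\circ\tilde H$ with $F_H:\cC_H\to\cA$.
\end{theorem}

As in \cite{BVP}, factorisations are taken up to isomorphism, and the comparison functor is unique up to a unique compatible isomorphism. If no ring is mentioned, $R=\Z$. Every object of $\cC_H$ is a subquotient of a finite sum of objects $\tilde H(d)$.

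Let $H:h\cS\to\cA$ be a homological functor, regarded as a representation of the underlying graph of $h\cS$. Any lift of this representation along a faithful exact functor is again a homological functor, and its extension to $\Fr(\cS)$ has the same kernel as $\bar H$. Therefore, as is well known,
\begin{equation}\label{eq:freyd}
\cC_H=\Fr(\cS)/\ker\bar H.
\end{equation}

We shall also need a recognition principle. Given a faithful exact functor $\iota:\cA\to\cB$, call $A\in\cA$ \emph{saturated} if every subobject of $\iota A$ comes from a subobject of $A$. Subobjects and quotients of saturated objects are saturated.

\begin{lemma}\label{lem:recog}
If every object of $\cA$ is saturated and every object of $\cB$ is a subquotient of some $\iota A$, then $\iota$ is an equivalence.
\end{lemma}

\begin{proof}
Essential surjectivity is clear. The graph of a map $\iota A\to\iota A'$ comes from a subobject of $A\oplus A'$. This subobject projects isomorphically onto $A$, since $\iota$ is conservative. So $\iota$ is full.
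\end{proof}

\subsection{The main theorem}

Let $D$ be a diagram, $\cE$ a $t$-category and $T:D\to\cE$ a representation. Put $\cS=\St(D)$ and $\cL=\cL(\cS)$. By Lemma \ref{lem:env} and Theorem \ref{thm:free}, $T$ extends to a $t$-exact functor $\cL\to\cE$. Its kernel $\cK_T$ satisfies the hypotheses of Lemma \ref{lem:quot}.

\begin{definition}
The \emph{derived Nori category} of $T$ is the $t$-category $\cN_T=\cL/\cK_T$. We denote by $\tilde T:D\to\cN_T$ the representation $qbj$, and by $F_T:\cN_T\to\cE$ the induced functor.
\end{definition}

\begin{definition}
Let $H$ be a homological functor on $h\cS$, and put $H_i=H\Sigma^{-i}$. A map $f:X'\to X$ of $\cS$ is a \emph{cover} if $H(f)$ is an epimorphism. We call $H$ \emph{effaceable} if for every $X$ and every $i\geq1$ there is a cover $f:X'\to X$ with $H_i(f)=0$.
\end{definition}

We apply this to $H=\pi_0T:h\cS\to\cE\hrt$, and write $PX=qaX=\tau_{\geq0}\tilde TX$.

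\begin{lemma}\label{lem:covers}
\begin{enumerate}[(a)]
\item Every object of $\cN_T$ receives a map from some $PX$ which is an epimorphism on $\pi_0$.
\item For every $u:PX\to PY$ there are a cover $f:X'\to X$ and a map $g:X'\to Y$ such that $u\circ Pf\simeq Pg$.
\item For every $u:PX\to\Sigma^nB$, with $B\in\cN_T\hrt$ and $n\geq1$, there is a cover $f$ such that $u\circ Pf\simeq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $M\in\cL$ the presheaf $\pi_0M$ is a quotient of a representable. By Theorem \ref{thm:free}(iii), some map $aX\to M$ is an epimorphism on $\pi_0$. This gives (a).

Represent a map $u:PX\to qM$ by a roof $aX\leftarrow M'\to M$, and choose $aX'\to M'$ which is an epimorphism on $\pi_0$. The composite $aX'\to aX$ is $af$ for a cover $f$. Then $u\circ Pf$ comes from $\Hom(aX',M)=(\pi_0M)(X')$. This group is $\Hom(X',Y)$ if $M=aY$, and is zero if $M\in\Sigma^n\cL\hrt$. This gives (b) and (c).
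\end{proof}

\begin{theorem}\label{thm:main}
Let $T:D\to\cE$ be a representation of a diagram in a $t$-category, and let $H=\pi_0T:h\St(D)\to\cE\hrt$. Then $F_T$ is conservative and $t$-exact, $T\simeq F_T\circ\tilde T$, and the following hold.
\begin{enumerate}[(i)]
\item This factorisation is universal. Let $T\simeq G\circ T'$, where $T'$ is a representation in a $t$-category $\cT$ and $G$ is conservative and $t$-exact. Then there is a $t$-exact functor $\Phi$ making the diagram
\[
\xymatrix@C=3.5pc{
&\cN_T\ar@{-->}[d]^{\Phi}\ar[dr]^{F_T}&\\
D\ar[ur]^{\tilde T}\ar[r]_{T'}&\cT\ar[r]_{G}&\cE}
\]
commute compatibly with the two factorisations of $T$. The space of such data is contractible.
\item The heart of $\cN_T$ is the universal abelian category $\cC_H$.
\item The realisation functor $\Der^b(\cC_H)\to\cN_T^b$ is an equivalence if and only if $H$ is effaceable.
\end{enumerate}
If $T$ takes values in $\cE^b$, then $\cN_T=\cN_T^b$.
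\end{theorem}

\begin{proof}
The first assertions hold by construction. The last follows from the conservativity of $F_T$, since the objects $\tilde TX$ and $PX$ generate $\cN_T$.

(i) Consider the square
\[
\xymatrix{
\Fun^t(\cN_T,\cT)\ar[r]\ar[d]_{G\circ-}&\Rep(D,\cT)\ar[d]^{G\circ-}\\
\Fun^t(\cN_T,\cE)\ar[r]&\Rep(D,\cE).}
\]
By Lemma \ref{lem:env}, Theorem \ref{thm:free} and Lemma \ref{lem:quot}, the horizontal functors are fully faithful. Their images consist of the representations whose $t$-exact extension to $\cL$ kills $\cK_T$. As $G$ is conservative and $t$-exact, a representation in $\cT$ has this property if and only if its composite with $G$ has it. So the square is cartesian. The space in the statement is the fibre over $(T',F_T)$ of the resulting equivalence from $\Fun^t(\cN_T,\cT)$ to the fibre product, and is therefore contractible.

(ii) We have $\cL\hrt=\Fr(\cS)$ and $\cK_T\hrt=\ker\bar H$. Apply Lemma \ref{lem:quot} and \eqref{eq:freyd}.

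(iii) Suppose that $H$ is effaceable. We check the criterion (R2) for a map $e:A\to\Sigma^nB$. By Lemma \ref{lem:covers}(a) and (c), there is a map $PX\to A$ which is an epimorphism on $\pi_0$ and whose composite with $e$ is zero. The composite $\pi_0PX\to A\to\Sigma^nB$ then factors through the boundary map $\pi_0PX\to\Sigma\tau_{\geq1}PX$. As its target is $n$-truncated, it even factors through the natural map
\[
\partial_X:\pi_0PX\to\Sigma WX,\qquad\text{where }W=\tau_{\leq n-1}\tau_{\geq1}P.
\]
Choose covers $X_1\to X_2\to\dots\to X_n=X$ such that $X_i\to X_{i+1}$ is killed by $H_i$. The map $\tau_{\geq i}WX_i\to\tau_{\geq i}WX_{i+1}$ is zero on $\pi_i$, so it lifts to $\tau_{\geq i+1}WX_{i+1}$. Hence $WX_1\to WX$ factors through $\tau_{\geq n}WX=0$. By naturality of $\partial$, the epimorphism $\pi_0PX_1\to A$ kills $e$.

Conversely, suppose that the realisation functor is an equivalence, and let $X\in\cS$ and $i\geq1$. The object $\tau_{\leq i}PX$ is represented by a complex in non-negative degrees. Its term $A$ of degree zero gives a map $A\to\tau_{\leq i}PX$ which is an epimorphism on $\pi_0$. The fibre product $M=A\times_{\tau_{\leq i}PX}PX$ is an extension of $A$ by $\tau_{\geq i+1}PX$, so $\pi_0M=A$ and $\pi_iM=0$. By Lemma \ref{lem:covers}(a) and (b), there is a map $PX'\to M$ which is an epimorphism on $\pi_0$ and whose composite with $M\to PX$ has the form $Pg$. Then $g$ is a cover and $H_i(g)=0$.
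\end{proof}

When $D=K_R$, the ring $R$ acts on $\tilde T$. By the full faithfulness used in (i) it acts on the identity functor of $\cN_T$, so $h\cN_T$ and $\cN_T\hrt$ are $R$-linear. Theorem \ref{thm:abelian} is now a special case of Theorem \ref{thm:main}.

\begin{corollary}\label{cor:discrete}
Let $T$ be a representation of a graph $K$ in an $R$-linear abelian category $\cA$, regarded as a representation of $K_R$ in $\Der^b(\cA)$. Then $\cN_T\hrt$ has the universal property of Theorem \ref{thm:abelian}, and $\cN_T\simeq\Der^b(\cC_T)$.
\end{corollary}

\begin{proof}
For $X\in\cS=\Kb(R[K])$, the subcomplex $X'$ of terms of degree at most zero covers $X$, and $H_iX'=0$ for $i\geq1$. So $H$ is effaceable and $\cN_T\simeq\Der^b(\cN_T\hrt)$. Given a factorisation of $T$ through a faithful exact $R$-linear functor $\cB\to\cA$, apply Theorem \ref{thm:main}(i) to $\Der^b(\cB)\to\Der^b(\cA)$. By (R1) we get an essentially unique exact comparison functor $\cN_T\hrt\to\cB$. It is $R$-linear because $\cB\to\cA$ is faithful.
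\end{proof}

\subsection{The dependence on $T$}

The category $\cC_T$ of \cite{BCL} depends only on the regular theory of $T$. For non-degenerate targets, the whole $\infty$-category $\cN_T$ is determined by equally elementary data. In fact it can be built from a homological functor for which no lift to complexes is given.

\begin{theorem}\label{thm:indep}
Let $\cS$ be a small stable $\infty$-category and $H:h\cS\to\cA$ any homological functor.
\begin{enumerate}[(i)]
\item There are a non-degenerate $t$-category $\cN_H$ with heart $\cC_H$ and an exact functor $\cS\to\cN_H$ whose $\pi_0$ is $\tilde H$. For every non-degenerate $\cT$, restriction identifies $\Fun^t(\cN_H,\cT)$ with the exact functors $T:\cS\to\cT$ such that $H(f)=0$ implies $\pi_0T(f)=0$.
\item Let $T$ and $T'$ be exact functors from $\cS$ to non-degenerate $t$-categories. Then $\cN_T=\cN_{\pi_0T}$. There is a $t$-exact equivalence $\cN_T\simeq\cN_{T'}$ under $\cS$ if and only if $\pi_0T$ and $\pi_0T'$ kill the same arrows.
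\item Suppose that $H$ is effaceable and that, for each $X$, almost all $H_iX$ vanish. Let $\cT$ be non-degenerate with heart $\cA$. Then the space of exact functors $T:\cS\to\cT$ equipped with an isomorphism $\pi_0T\cong H$ is contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cK_H\subset\cL(\cS)$ consist of the $M$ with $\bar H\pi_nM=0$ for all $n$, and put $\cN_H=\cL(\cS)/\cK_H$. By Lemma \ref{lem:quot} and \eqref{eq:freyd}, this is a non-degenerate $t$-category with heart $\cC_H$. A $t$-exact functor to a non-degenerate $t$-category kills $\cK_H$ if and only if it kills $\ker\bar H$. The objects of $\ker\bar H$ are the images of the maps $\pi_0b(f)$ with $H(f)=0$. This proves (i).

It also shows that $\cK_T=\cK_{\pi_0T}$, and that this subcategory depends only on the arrows killed by $\pi_0T$. These are exactly the arrows killed by $\pi_0\tilde T$, whence (ii).

For (iii), Theorem \ref{thm:main} applied to $\cS\to\cN_H$ gives $\cN_H\simeq\Der^b(\cC_H)$. By (i) and (R1), the space in question is that of exact functors $\cC_H\to\cA$ extending $H$. It is contractible by \eqref{eq:freyd}.
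\end{proof}

\subsection{The relationship with modules over $\End(T)$}

Let $R$ be Noetherian and let $K$ be a simplicial set. Let $T:K\to\Der(R)$ take values in complexes with bounded, finitely generated homology. For a finite $K'\subset K$, let $\End(T|_{K'})$ be the derived endomorphism algebra, formed in $\Fun(K',\Der(R))$, and put
\[
A_{K'}=\tau_{\geq0}\End(T|_{K'}).
\]
Let $\Coh(A_{K'})$ be the $t$-category of $A_{K'}$-modules whose homology is bounded and finitely generated over $R$. The functor $T|_{K'}$ lifts to it tautologically.

\begin{theorem}\label{thm:modules}
The functor $\Phi$ given by Theorem \ref{thm:main} is an equivalence
\[
\cN_T\simeq\colim_{K'\subset K\text{ finite}}\Coh\bigl(\tau_{\geq0}\End(T|_{K'})\bigr).
\]
\end{theorem}

\begin{proof}
A filtered colimit of $t$-categories along $t$-exact functors is a $t$-category. So the colimit of the universal factorisations of the $T|_{K'}$ is a universal factorisation of $T$. We may therefore suppose $K$ finite, and we write $A=A_K$. By Theorem \ref{thm:free}(iii), the values of $F_T$ have bounded, finitely generated homology.

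We first approximate $T$ by corepresentable functors. Identify $\Fun(K,\Der(R))$ with $\Rep(K_R,\Sp)\simeq\Fun^{\rm ex}(\cS,\Sp)$, and measure connectivity vertex by vertex. Let $d_!$ be the left adjoint of evaluation at a vertex $d$; it preserves connectivity. The functors $h^X=\map(X,-)$ form the stable subcategory generated by the $d_!R$. In particular, each $h^X$ has no non-zero map to a sufficiently connective object.

If $K$ is a simplex, $\map(T,-)$ is a finite limit of functors $\map(d_!T(c),-)$, with $c,d$ vertices. By induction on the cells of $K$ and the Yoneda lemma, $T$ therefore lies in the stable subcategory generated by the $d_!T(c)$. It follows that $A$ has bounded, finitely generated homology.

Call an object \emph{approximable} if, for every $n$, it receives a map from some $h^X$ with $n$-connective cofibre. The $d_!T(c)$ are approximable, by free resolutions. A map from $h^X$ to an approximable object factors through every sufficiently good approximation. Hence approximable objects are closed under cofibres, and there is a sequence
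\[
h^{X_1}\to h^{X_2}\to\dots\to T
\]
in which $h^{X_n}\to T$ has $n$-connective cofibre. Its colimit is $T$.

Let $e_n$ be the point of $T(X_n)$ given by $h^{X_n}\to T$. As $T$ is bounded on the vertices, the map $\End(T)\to\map(h^{X_n},T)=T(X_n)$ is an isomorphism on $\pi_{\geq0}$ for large $n$. After discarding some terms, $\Phi PX_n$ is thus the free $A$-module on $e_n$. The maps $PX_{n+1}\to PX_n$ are then equivalences, and we write $P$ for this object.

The $e_n$ define a natural transformation
\[
\colim_n\map_{\cL}(aX_n,-)\to F_Tq
\]
of functors $\cL\to\Sp$. Both are $t$-exact, by Theorem \ref{thm:free}(iii). The transformation is an equivalence on the $bY$, hence on the $aY$, hence everywhere. In particular the left side kills $\cK_T$. By \eqref{eq:verdier} it is therefore $\colim_n\map(PX_n,q-)=\map(P,q-)$. So $\Phi$ induces an equivalence
\[
\map(P,M)\simeq\map_A(A,\Phi M)\qquad\text{for all }M\in\cN_T.
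\]

The lowest homology module of $\Phi M$ is finitely generated, so some map $\Sigma^mP^r\to M$ is surjective on it. Repeating this with the cofibre, we obtain maps $M_n\to M$ with $n$-connective cofibre, where $M_n$ lies in the stable subcategory generated by $P$. Any $M'\in\cN_T$ is bounded, so for large $n$
\[
\Hom(M,M')=\Hom(M_n,M')=\Hom(\Phi M_n,\Phi M')=\Hom(\Phi M,\Phi M').
\]
Thus $\Phi$ is fully faithful. Every object in the heart of $\Coh(A)$ is $\pi_0$ of the cofibre of a map $A^s\to A^r$, and so lies in the image of $\Phi$. As the heart generates $\Coh(A)$, the functor $\Phi$ is an equivalence.
\end{proof}

\begin{remarks}
\begin{enumerate}[(a)]
\item If $K$ is a graph and $T$ takes values in modules, $A_{K'}$ is the ordinary endomorphism ring. On hearts, Theorem \ref{thm:modules} is then Nori's original description of $\cC_T$.
\item In Theorem \ref{thm:main}(ii) one cannot replace $\St(D)$ by $D$. Let $R$ be a field, let $K$ be a single loop, and let $T$ be $V=R\oplus\Sigma R$ with the zero endomorphism. The two homology representations $\pi_0T$ and $\pi_1T$ together have the semisimple endomorphism ring $R\times R$. On the other hand $\End(T)=\End(V)\oplus\Sigma^{-1}\End(V)$, and $\pi_0\End(T)$ is the ring of triangular $2\times2$ matrices. So $\cN_T\hrt$ is not semisimple.
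\end{enumerate}
\end{remarks}

\subsection{The failure for triangulated categories}

One would like to state Theorem \ref{thm:main} without $\infty$-categories. Define a \emph{triangulated factorisation} as before, using $R$-linear triangulated categories with $t$-structures, triangle functors and natural isomorphisms. The statement then fails, even for the representations considered in \cite{BCL}.

\begin{proposition}\label{prop:triang}
For every non-zero commutative ring $R$ there is a representation $T$ of a finite graph in $\RMod\subset h\Der(R)$ with the following property: no triangulated factorisation of $T$ maps to each of the others by a functor which is unique up to isomorphism.
\end{proposition}

\begin{proof}
Let $\kappa$ be a residue field of $R$, and put $k=\kappa(x)$ and $\Lambda=k[\epsilon]/(\epsilon^2)$. Let $T$ be $\Lambda$ with two loops, acting by $x$ and by $\epsilon$. The bounded derived category $\cT$ of finitely generated $\Lambda$-modules, with the forgetful functor $G$, is a triangulated factorisation. It is a Krull--Schmidt category.

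Let $C$ be the cone of $\epsilon:\Lambda\to\Lambda$. A computation with chain maps gives $\Hom(C,C)=k[\omega]/(\omega^2)$, where $\omega=(0,\epsilon)$. Since $\Lambda$ is a symmetric algebra and $C$ is perfect, there is a linear form $t$ on $\Hom(C,C)$ for which $(u,v)\mapsto t(uv)$ is a perfect pairing $\Hom(X,C)\times\Hom(C,X)\to k$ for every $X$. It follows that the composite of $\omega$ with any map in the radical of $\cT$, on either side, is zero. (Thus $\omega$ is an almost vanishing map in the sense of Auslander--Reiten theory.)

Choose for each object a decomposition $X\cong X'\oplus\bigoplus_n(\Sigma^nC)^{m_n}$, compatibly with $\Sigma$, where $X'$ has no summand $\Sigma^nC$. For a map $f$, let $f_n$ be the matrix over $k$ obtained by reducing its $\Sigma^nC$-block modulo $\omega$. Then $(gf)_n=g_nf_n$. By the Leibniz rule,
\[
\Psi(X)=X,\qquad\Psi(f)=f+\sum_n\frac{df_n}{dx}\,\Sigma^n\omega
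\]
defines an $R$-linear functor which commutes with $\Sigma$. It fixes the heart and all radical maps. Every distinguished triangle is isomorphic to the sum of a triangle of radical maps and of rotations of triangles $X=X\to0$. So $\Psi$ is a $t$-exact triangle functor. Moreover $G\Psi=G$, because $\omega$ is zero on homology and hence in $h\Der(k)$.

Let $\Phi:\cT'\to\cT$ be any map of triangulated factorisations. Then $\Psi\Phi$ is another. The arrows $x$ and $\epsilon$ commute in $\cT'$, since its heart maps faithfully to $\RMod$. So $x$ extends to an endomorphism $\xi$ of a cone $C'$ of $\epsilon$ in $\cT'$. We have $\Phi C'\cong C$, and $\Phi\xi\equiv x$ modulo $\omega$, as one sees on $\pi_0$. Thus $\Psi\Phi\xi=\Phi\xi+\omega$. An isomorphism $\Phi\cong\Psi\Phi$ would make these two distinct elements of a commutative ring conjugate, which is impossible.
\end{proof}

\section{Application to motives}

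Let $\Aff$ be the category of reduced affine schemes of finite type over a field $k$. We take $\Aff$ itself as the diagram. Pairs, degrees and boundary maps are supplied by the construction of $\cN_T$.

\subsection{Betti and $\ell$-adic chains}

Let $T:\Aff\to\Der(R)$ be one of the following functors:
\begin{itemize}
\item the singular chains of $X(\CC)$, where $k\subset\CC$ and $R$ is $\Z$ or $\Q$;
\item the $\Q_\ell$-dual of $R\Gamma(X,\Q_\ell)$, where $k$ is algebraically closed of any characteristic other than $\ell$, and $R=\Q$.
\end{itemize}
For $Y$ closed in $X$ put $H_i(X,Y)=\pi_i\cof(TY\to TX)$. A triple $(X,Y,i)$ is \emph{very good} if $X\setminus Y$ is smooth, $H_j(X,Y)=0$ for $j\neq i$, and either $\dim X=i=\dim Y+1$ or $X=Y$ has dimension less than $i$. We use the Basic Lemma of Beilinson and Nori (\cite[Lemma 3.3]{Beilinson}, \cite[\S2.5]{HMS}): if $X$ is affine of dimension $i$, every closed subset of smaller dimension lies in some $Y$ with $(X,Y,i)$ very good.

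Let $\cM$ be the category given by Theorem \ref{thm:abelian} for the representation $H_i(X,Y)$ of Nori's graph of very good triples, whose edges are the maps of pairs and the boundary maps. In the Betti case, a theorem of Nori identifies $\cM$ with his category of effective homological motives (\cite{Nori}; see \cite[\S9.2]{HMS} for the cohomological form). In the $\ell$-adic case it is one of the $\Q$-linear categories proposed in \cite[\S3.2]{BCL}.

\begin{theorem}\label{thm:chains}
We have $\cN_T\simeq\Der^b(\cM)$. Thus every factorisation of $T$ through a conservative $t$-exact functor receives an essentially unique map from $\Der^b(\cM)$.
\end{theorem}

The cellular complexes in the proof are Nori's, and so is the resulting functor $\Aff\to\Der^b(\cM)$; see \cite{CG} and \cite{Tubach} for its extensions to triangulated motives. What the theorem adds is the universal property.

\begin{proof}
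A \emph{cellular filtration} of $X$ is a finite exhaustive filtration by closed subsets $X^{(i)}$, empty for $i<0$, such that each $(X^{(i)},X^{(i-1)},i)$ with $i\geq0$ is very good. Let $\Aff^c$ be the category of such filtered schemes and filtered maps. Let $u:\Kb(R[\Aff^c])\to\cS=\Kb(R[\Aff])$ be the forgetful functor.

By the Basic Lemma and descending induction, we can make each $X^{(i)}$ contain a given closed subset of dimension at most $i$. Working down from the top degree of a complex, we deduce two facts. First, every object of $\cS$ has the form $uX$. Second, every map $uX\to uY$ has the form $u(s)^{-1}u(g)$, where $g:X\to Y'$ is filtered and $s:Y\to Y'$ only enlarges the filtrations.

Given a complex $X$ over $R[\Aff^c]$, the terms $X'_n=X_n^{(-n)}$ form a complex $X'$ which maps to $uX$. The object $TX'$ is an iterated extension of the coconnective objects $\Sigma^nTX_n^{(-n)}$. In the same way the cofibre of $TX'\to TuX$ is $1$-connective. So $\pi_0T$ is effaceable, and Theorem \ref{thm:main} gives $\cN_T\simeq\Der^b(\cN_T\hrt)$.

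The representation $(X,Y,i)\mapsto\pi_i\cof(\tilde TY\to\tilde TX)$ induces a faithful exact functor $\iota:\cM\to\cN_T\hrt$. For $X\in\Aff^c$, the triples $(X^{(i)},X^{(i-1)},i)$ form a complex in $\cM$. By (R3), its image under $\iota$ has realisation $\tilde TX$, naturally in $X$. Taking the degree zero homology of total complexes, we get a functor $h:\Kb(R[\Aff^c])\to\cM$ with $\iota h\cong\pi_0\tilde Tu$. It inverts the maps $s$ above, because $\iota$ is conservative.

By the two facts, the representation $\pi_0\tilde T$ of the graph $h\cS$ therefore lifts along $\iota$. Theorem \ref{thm:main}(ii) gives an exact functor $\sigma:\cN_T\hrt\to\cM$ with $\iota\sigma\cong\mathrm{id}$. So $\iota$ is essentially surjective, and the objects $\sigma B$ are saturated. A very good triple $(X,Y,i)$ is the top step of a cellular filtration of $X$. Its object in $\cM$ is $h(\Sigma^{-i}[Y\to X])$, and so has the form $\sigma B$. Every object of $\cM$ is a subquotient of a finite sum of these, and Lemma \ref{lem:recog} shows that $\iota$ is an equivalence.
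\end{proof}

\subsection{Stable homotopy types}

From now on $k$ is any subfield of $\CC$, with algebraic closure $\bar k\subset\CC$ and absolute Galois group $\Gamma$. Let $\Lambda$ be the sphere spectrum $\Sph$ or $\Z$, and put
\[
T_\Lambda X=\Sigma^\infty_+X(\CC)\otimes\Lambda,\qquad\cS_\Sph=\St(\Aff),\qquad\cS_\Z=\St(\Aff_\Z),\qquad\cB_\Lambda=\cN_{T_\Lambda}\hrt.
\]
By Theorem \ref{thm:chains}, $\cB_\Z$ is Nori's category of effective motives with integer coefficients.

The objects of $\Ind\cS_\Lambda$ are the presheaves of $\Lambda$-modules on $\Aff$. We extend $T_\Lambda$ to them by colimits. Its right adjoint is given by $\rho(V)(X)=\map(\Sigma^\infty_+X(\CC),V)$. We extend $\pi_0\tilde T_\Lambda$ by filtered colimits to a homological functor $h_\Lambda:\Ind\cS_\Lambda\to\Ind\cB_\Lambda$ lifting $\pi_0T_\Lambda$.

The objects of $\cB_\Lambda$ have finitely generated underlying groups, so they are Noetherian and every ind-object is the union of its subobjects in $\cB_\Lambda$. Hence the underlying group functor is faithful and exact on $\Ind\cB_\Lambda$, and an ind-object with finitely generated underlying group lies in $\cB_\Lambda$.

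Forgetting $\Z$-module structures commutes with the functors $T_\Lambda$. So $Y\mapsto h_\Sph Y$ is a lift of $\pi_0T_\Z$ on $\cS_\Z$. It induces a faithful exact functor
\[
\iota:\cB_\Z\to\cB_\Sph,\qquad\iota h_\Z Y=h_\Sph Y.
\]
For $\Lambda=\Z$, the following lemma is a form of Nori's result that torsion motives are Artin motives.

\begin{lemma}\label{lem:artin}
For $X\in\cS_\Lambda$ and $m\geq1$, the object $h_\Lambda(X)/m$ is a subquotient of $h_\Lambda(\Spec L)$ for some finite \'etale $k$-algebra $L$.
\end{lemma}

\begin{proof}
We drop $\Lambda$ from the notation. First, $T$ kills every presheaf $Q$ which is bounded above and whose homotopy presheaves vanish \'etale locally. Indeed, $Q=\colim\tau_{\geq-n}Q$, so we may suppose $Q$ discrete. Then $TQ$ is connective, and it is zero if $\map(TQ,W)=\map(Q,\rho W)$ vanishes for every abelian group $W$. This holds because the singular cochains $\rho W$ form a coconnective \'etale sheaf.

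Next, let $\underline M$ be the \'etale sheaf attached to a discrete $\Gamma$-module $M$, regarded as a discrete presheaf on $\Aff$. By the first paragraph, $M\mapsto T\underline M$ preserves direct sums and sends short exact sequences to cofibre sequences. Its values are connective. The inclusions $L\subset\CC$ of the finite subextensions of $\bar k$ give a natural map $M=\colim_L\underline M(\Spec L)\to\pi_0T\underline M$.

If $M=\Z[\Hom_k(L,\bar k)]$, then $\underline M$ is the sheafification of $\Z[\Hom(-,\Spec L)]$. So $T\underline M$ is discrete, the natural map is bijective, and $h\underline M=h(\Spec L)$. Any $M$ has a resolution by direct sums of such modules. Therefore $T\underline M\simeq M$ for all $M$, and $h\underline M$ is a quotient of a direct sum of objects $h(\Spec L)$.

Let $V$ be a finite abelian group. By Artin's comparison theorem \cite[XVI 4.1]{SGA4}, $H^i(U(\CC),V)=H^i_{\text{\'et}}(U_{\bar k},V)$. As $U_{\bar k}\to U$ is integral, these presheaves vanish \'etale locally for $i>0$. For $i=0$ we get $\underline M$, where $M=C(\Gamma,V)$ is the module of continuous functions. So $T\rho V$ is discrete and $h\rho V=h\underline M$. By Postnikov towers, $T\rho$ is then $t$-exact on bounded $\Lambda$-modules $V$ with finite homotopy groups. For such $V$ we get $h\rho V\cong h\rho\pi_0V$.

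Finally, let $Y$ be the cofibre of $m:X\to X$ and put $V=\tau_{\leq0}TY$. This is bounded with finite homotopy groups. The map $Y\to\rho V$ induces a monomorphism under $h$, because $TY\to T\rho V\to V$ is bijective on $\pi_0$. Hence $h(X)/m\subset hY$ embeds in a quotient of a direct sum of objects $h(\Spec L)$. As it is Noetherian, finitely many summands suffice.
\end{proof}

\begin{theorem}\label{thm:spectral}
For every subfield $k$ of $\CC$, the heart of the derived Nori category of $X\mapsto\Sigma^\infty_+X(\CC)$ is Nori's category of effective motives over $k$ with integer coefficients. The realisation functor from the derived category of this heart to the bounded objects is not an equivalence.
\end{theorem}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:recog} for $\iota$. For $X\in\cS_\Sph$ the spectrum $T_\Sph X$ is finite. By Serre's finiteness theorem, the Hurewicz map $h_\Sph X\to\iota h_\Z(X\otimes\Z)$ has finite kernel and cokernel. If $m$ kills the torsion of $\pi_0T_\Sph X$, we get a monomorphism
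\[
h_\Sph X\to\iota h_\Z(X\otimes\Z)\oplus h_\Sph(X)/m.
\]
We have $h_\Sph(\Spec L)=\iota h_\Z(\Spec L)$, and every object of $\cB_\Sph$ is a quotient of some $h_\Sph X$. By Lemma \ref{lem:artin}, every object of $\cB_\Sph$ is therefore a subquotient of some $\iota A$.

It remains to show that all objects of $\cB_\Z$ are saturated. We use the following observation: for $Y\in\cS_\Z$, every subobject $M$ of $h_\Sph Y$ is the image of $h_\Sph X$ under a map $X\to Y$ with $X\in\cS_\Sph$. To see this, write $Y$ as a filtered colimit of objects of $\cS_\Sph$, and choose one, $Y'$, with $h_\Sph Y'\to h_\Sph Y$ surjective. By \eqref{eq:freyd}, the preimage of $M$ comes from a subobject of $\Hom(-,Y')$ in $\Fr(\cS_\Sph)$, and this is the image of a representable.

We first treat $h_\Z(\Spec L)$. Let $I$ be the Brown--Comenetz dual of the sphere, so that $\Hom(X,\rho I)=\Hom(\pi_0T_\Sph X,\Q/\Z)$. The spectrum $I$ is coconnective with torsion homotopy groups. The comparison theorem therefore identifies $\rho I$ with $U\mapsto R\Gamma_{\text{\'et}}(U_{\bar k},I)$, on which $\Gamma$ acts. So $\Gamma$ acts on the dual of $\pi_0T_\Sph X$, naturally in the presheaf $X$, and for $\Spec L$ it acts by permutations. By the observation, the subgroup of $\Z[\Hom_k(L,\bar k)]$ underlying any subobject of $\iota h_\Z(\Spec L)$ has a $\Gamma$-stable annihilator, and so is $\Gamma$-stable.

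Let $L'\subset\bar k$ be a finite Galois extension which splits $L$. Each element of $\Z[\Hom_k(L,\bar k)]$ defines a map $h_\Z(\Spec L')\to h_\Z(\Spec L)$, whose image is the $\Gamma$-module generated by that element. Every $\Gamma$-stable subgroup thus comes from a subobject in $\cB_\Z$, and $h_\Z(\Spec L)$ is saturated.

Now let $Y\in\cS_\Z$ be arbitrary, and let $M\subset\iota h_\Z Y$ be the image of $h_\Sph X$ under a map $X\to Y$. This map extends to a $\Z$-linear map $X\otimes\Z\to Y$. Let $A\subset h_\Z Y$ be the image of $h_\Z(X\otimes\Z)$. The Hurewicz map has finite cokernel, so $\iota(mA)\subset M\subset\iota A$ for some $m\geq1$. The object $A/m$ is a quotient of $h_\Z(X\otimes\Z)/m$. It is saturated, by Lemma \ref{lem:artin} and the previous paragraph. So $M$ comes from a subobject of $A$. Thus $h_\Z Y$ is saturated, and so are its quotients, which exhaust $\cB_\Z$. Hence $\iota$ is an equivalence.

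For the last assertion, let $X'\to\Spec k$ be a cover in $\cS_\Sph$. The map $T_\Sph X'\to\Sph$ is surjective on $\pi_0$, so it has a section and is non-zero on $\pi_1\Sph=\Z/2$. Thus $\pi_0T_\Sph$ is not effaceable, and Theorem \ref{thm:main}(iii) applies.
\end{proof}

In particular, the stable homotopy groups of pairs of affine varieties over $k$ are effective Nori motives, functorially for all maps of $\cS_\Sph$. Adding these groups and maps to Nori's diagram creates no new motive and no new morphism of motives. By Theorem \ref{thm:main}(i), $\cN_{T_\Sph}$ maps in an essentially unique way to every $t$-category through which the stable homotopy type factors conservatively and $t$-exactly.

\begin{thebibliography}{99}

\bibitem{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, tome 3, Lecture Notes in Math. 305, Springer, 1973.

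\bibitem{BCL} L. Barbieri-Viale, O. Caramello and L. Lafforgue, Syntactic categories for Nori motives, \emph{Selecta Math.} 24 (2018); arXiv:1506.06113.

\bibitem{BVP} L. Barbieri-Viale and M. Prest, Definable categories and $\mathbb T$-motives, \emph{Rend. Sem. Mat. Univ. Padova} 139 (2018); arXiv:1604.00153.

\bibitem{Beilinson} A. Beilinson, On the derived category of perverse sheaves, in \emph{$K$-theory, arithmetic and geometry}, Lecture Notes in Math. 1289, Springer, 1987, 27--41.

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, \emph{Ast\'erisque} 100 (1982).

\bibitem{BCKW} U. Bunke, D.-C. Cisinski, D. Kasprowski and C. Winges, Controlled objects in left-exact $\infty$-categories and the Novikov conjecture, arXiv:1911.02338.

\bibitem{CG} U. Choudhury and M. Gallauer Alves de Souza, An isomorphism of motivic Galois groups, \emph{Adv. Math.} 313 (2017).

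\bibitem{HMS} A. Huber and S. M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.

\bibitem{Iwanari} I. Iwanari, Tannakization in derived algebraic geometry, \emph{J. K-Theory} 14 (2014).

\bibitem{Klemenc} J. Klemenc, The stable hull of an exact $\infty$-category, arXiv:2010.04957.

\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{SAG} J. Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem{Neeman} A. Neeman, \emph{Triangulated categories}, Princeton University Press, 2001.

\bibitem{NS} T. Nikolaus and P. Scholze, On topological cyclic homology, \emph{Acta Math.} 221 (2018).

\bibitem{Nori} M. Nori, Lectures on mixed motives, notes by N. Fakhruddin, TIFR, Mumbai, 2000.

\bibitem{PP} I. Patchkoria and P. Pstr\k{a}gowski, Adams spectral sequences and Franke's algebraicity conjecture, arXiv:2110.03669.

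\bibitem{Pridham} J. P. Pridham, Tannaka duality for enhanced triangulated categories I: reconstruction, \emph{J. Noncommut. Geom.} 14 (2020).

\bibitem{RTW} R. Ruimy, S. Tubach and S. Wolf, Pro-\'etale motives and solid rigidity, arXiv:2601.07358.

\bibitem{Stefanich} G. Stefanich, Derived $\infty$-categories as exact completions, arXiv:2310.12925.

\bibitem{Tubach} S. Tubach, On the Nori and Hodge realisations of Voevodsky motives, arXiv:2309.11999.

\end{thebibliography}

\end{document}
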